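\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\ORD}{\textsc{$\mc C$-ORDERING}}

\title{Restricting the backedge graph of a tournament is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A backedge graph of a tournament is formed by the arcs that point backwards in some ordering of its vertices. Let $\mc C$ be any class of graphs that is closed under subgraphs, contains all forests, and omits at least one graph. We prove that it is NP-hard to decide whether a tournament has a backedge graph in $\mc C$. It even suffices that $\mc C$ contain the forests of radius at most $3$. Hardness was known for graphs of bounded clique number, graphs of bounded chromatic number and forests, each through its own reduction. New cases include planar graphs, graphs of bounded treewidth or degeneracy, and graphs with no subgraph $H$, for every $H$ that has a cycle.
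\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be a tournament and $\prec$ an ordering of its vertices. The \emph{backedge graph} $T^\prec$ is the graph on $V(T)$ whose edges are the arcs that go against $\prec$. Minimising a graph parameter over all backedge graphs turns it into a tournament parameter. The chromatic number becomes the dichromatic number, and the clique number becomes the clique number of tournaments, studied in \cite{AACL,NSS}. For each class $\mc C$ of graphs, this leads to a decision problem, also known as $\mc C$-FAS \cite{AAL,RSVX}.

\bigskip
\ORD

\textbf{Input:} A tournament $T$

\textbf{Output:} Is there an ordering $\prec$ of $V(T)$ with $T^\prec\in\mc C$?
\bigskip

Its complexity has so far been studied one class at a time. Answering a question of Nguyen, Scott and Seymour \cite{NSS}, Aubian \cite{A} proved that it is NP-complete for the graphs of clique number at most $k$, for each $k\ge 3$; see also \cite{AC}. He conjectured the same for $k=2$, and Chen and Wang \cite{CW} recently confirmed this. The problem is also NP-complete for bipartite graphs and, more generally, $k$-colourable graphs with $k\geq 2$ \cite{CHZ,FGSY}. Aboulker, Aubian and Lopes \cite{AAL} proved that it is NP-complete for forests. On the other hand, it is polynomial for graphs of maximum degree at most $d$, for each fixed $d$ \cite{DIRT,KL}. We refer to \cite{RSVX} for a recent account.

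We show that the hardness results above are instances of one theorem. A class of graphs is \emph{monotone} if it is closed under subgraphs, and \emph{proper} if it omits some graph.

\begin{theorem}\label{thm:forests}
Let $\mc C$ be a proper monotone class that contains all forests. Then \ORD{} is NP-hard.
\end{theorem}

No other assumption is made: $\mc C$ may have infinitely many minimal forbidden subgraphs, need not be closed under disjoint union, and need not be decidable. In this respect, the statement resembles the theorem of Lewis and Yannakakis on vertex deletion problems \cite{LY}.

In fact, few forests are needed. Call a forest \emph{shallow} if each of its components has radius at most $3$.

\begin{theorem}\label{thm:main}
Let $\mc C$ be a proper monotone class that contains all shallow forests. Then \ORD{} is NP-hard.
\end{theorem}

The classes of bounded degree show that some hypothesis of this kind is necessary, unless $\mathrm P=\mathrm{NP}$. Since \ORD{} is in NP whenever membership in $\mc C$ is, we obtain:

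\begin{corollary}
It is NP-complete to decide whether a tournament has a backedge graph
\begin{itemize}
\item with no subgraph in $\mc H$, for every non-empty finite set $\mc H$ of graphs none of which is a shallow forest;
\item in $\mc C$, for every proper minor-closed class $\mc C$ containing all forests, such as the outerplanar graphs, the planar graphs, or the graphs embeddable in a fixed surface;
\item of treewidth at most $k$, or of degeneracy at most $k$, for every $k\ge1$;
\item of pathwidth at most $k$ for every $k\ge 3$, or of treedepth at most $k$ for every $k\geq 4$.
\end{itemize}
\end{corollary}

The case $\mc H=\{K_{k+1}\}$ is the theorem of Aubian together with that of Chen and Wang.

\medskip

The proof has two parts. Section~\ref{sec:dense} treats the classes that contain every bipartite graph, by reducing them to questions about short odd cycles. Section~\ref{sec:sparse} treats the classes that omit a bipartite graph. There the gadgets cannot be written down in advance, and we extract them from graphs that lie just outside $\mc C$.

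Several ingredients come from earlier work. Lemma~\ref{lem:digons} relies on quasirandom bipartite tournaments, as do the hardness proofs for feedback arc sets in tournaments \cite{Alon,CTY}. Lemma~\ref{lem:odd} extends the argument of Chen and Wang \cite{CW}, who also start from $2$-dicolourability and use that neighbourhoods in triangle-free graphs are stable. Forcing the order of two vertices by placing a suitable tournament between them is the idea behind the tournaments $T_k$ of \cite{A}. We obtain such a tournament from a variant of the recursion $T\mapsto\Delta(1,T,T)$ of \cite{heroes,AACL}.

\section{Definitions and Notations}

A graph \emph{contains} $H$ if it has a subgraph, not necessarily induced, isomorphic to $H$. We write $G+H$ for the disjoint union of $G$ and $H$, and $nG$ for the disjoint union of $n$ copies of $G$. The \emph{join} $G\vee H$ is $G+H$ together with all edges between $G$ and $H$. The \emph{blow-up} $G(b)$ is obtained by replacing each vertex of $G$ by a stable set of size $b$, and each edge by a complete bipartite graph. A \emph{homomorphism} is a map between vertex sets that sends edges to edges. The undirected cycle of length $g$ is denoted by $C_g$.

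A digraph is \emph{semicomplete} if any two vertices are joined either by a single arc or by two opposite arcs, called a \emph{digon}. Given an ordering $\prec$ of a semicomplete digraph $S$, two vertices $u\prec v$ are adjacent in $S^\prec$ if $vu\in A(S)$. Thus a digon is an edge of every backedge graph. A tournament is \emph{$2$-dicolourable} if its vertex set can be partitioned into two acyclic sets.

For disjoint sets $X$ and $Y$ of vertices, $X\Ra Y$ means that every $x\in X$ is joined to every $y\in Y$ by the single arc $xy$. For digraphs, $T_1\Ra T_2$ denotes their disjoint union with these arcs added, and $T^k$ denotes $T\Ra\dots\Ra T$, with $k$ copies of $T$. The tournament $\Delta(1,T_1,T_2)$ consists of $T_1\Ra T_2$ and a vertex $z$ with $T_2\Ra z\Ra T_1$.

We use two observations throughout.
\begin{itemize}
\item If $G_1$ and $G_2$ are backedge graphs of $T_1$ and $T_2$, then $G_1+G_2$ is a backedge graph of $T_1\Ra T_2$.
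\item If $X\Ra Y$, and some $t$ vertices of $X$ all come after some $t$ vertices of $Y$, then the backedge graph contains $K_{t,t}$.
\end{itemize}

Our reductions start from $3$-SAT, with three distinct variables in every clause, and from the following result.

\begin{theorem}[\cite{CHZ,FGSY}]\label{thm:2col}
Deciding whether a tournament is $2$-dicolourable is NP-complete.
\end{theorem}

Each reduction uses finitely many graphs and integers that depend only on $\mc C$. These are constants of the reduction, and need not be computed.

\section{Classes that contain every bipartite graph}\label{sec:dense}

The goal of this section is the following result.

\begin{theorem}\label{thm:dense}
Let $\mc C$ be a proper monotone class that contains all bipartite graphs. Then \ORD{} is NP-hard.
\end{theorem}

\subsection{A tool to simulate digons}

Digons are convenient because they force edges. The next lemma allows us to use them, at the cost of passing to blow-ups.

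\begin{lemma}\label{lem:digons}
Fix positive integers $h$ and $b$. Given a semicomplete digraph $S$, one can construct in polynomial time a tournament $T$ with the following properties.
\begin{enumerate}
\item[(a)] For every backedge graph $G$ of $S$, some backedge graph of $T$ is a subgraph of a blow-up of $G$.
\item[(b)] For every backedge graph $G'$ of $T$, there is a backedge graph $G$ of $S$ such that $G'$ contains $J(b)$ for every subgraph $J$ of $G$ with at most $h$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|V(S)|$ and $M=hb$, and let $N=2^k$ be the least power of two larger than $4M(nb4^{M+1})^2$. Replace each vertex $x$ of $S$ by a transitive tournament $V_x$ whose $N$ vertices are indexed by $\mathbb F_2^k$. For a single arc $xy$, put $V_x\Ra V_y$. For a digon, name its ends $x$ and $y$, and orient the pair $\alpha\in V_x$, $\beta\in V_y$ from $\alpha$ to $\beta$ if and only if $\langle\alpha,\beta\rangle=0$. This defines $T$.

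For (a), list the sets $V_x$ one after the other according to the given ordering of $S$, each in its transitive order.

For (b), fix an ordering of $T$ with backedge graph $G'$, and let $m=\lfloor N/n\rfloor$. Scan the vertices from left to right until $m$ vertices of one set $V_x$ have been seen, and call them $U_x$. Discard the scanned vertices and the rest of $V_x$, and repeat. In each round every other set loses fewer than $m$ vertices, so we obtain a set $U_x\subseteq V_x$ of size $m$ for every $x$. These sets lie in disjoint intervals, and hence define an ordering of $S$. Let $G$ be its backedge graph.

Let $xy\in E(G)$ and let $Z\subseteq U_y$ be non-empty. We claim that at most $4N/|Z|$ vertices of $U_x$ have fewer than $|Z|/4$ neighbours in $Z$, in the graph $G'$. If $xy$ comes from a single arc, then $U_x$ is complete to $U_y$ and there is nothing to prove. If it comes from a digon, then the adjacent pairs $\alpha\in U_x$, $\beta\in U_y$ are those for which $\langle\alpha,\beta\rangle$ takes one fixed value. A vertex $\alpha$ with fewer than $|Z|/4$ neighbours in $Z$ therefore satisfies $|\sum_{\beta\in Z}(-1)^{\langle\alpha,\beta\rangle}|>|Z|/2$. The claim follows from the identity
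\[
\sum_{\alpha\in\mathbb F_2^k}\Big(\sum_{\beta\in Z}(-1)^{\langle\alpha,\beta\rangle}\Big)^2=N|Z|.
\]

Now let $J\subseteq G$ have at most $h$ vertices. Give the $b$ copies in $J(b)$ of each $x\in V(J)$ pairwise disjoint candidate sets in $U_x$, each of size $\lfloor m/b\rfloor\ge N/(4nb)$. Embed the at most $M$ vertices of $J(b)$ one at a time. For the current vertex, choose a candidate that is adjacent to at least a quarter of the candidate set of each neighbour not yet embedded, and restrict those sets to its neighbourhood. All candidate sets keep size at least $z=N/(nb4^{M+1})$. By the claim, at most $4MN/z$ candidates are unsuitable at each step. Since $z^2>4MN$, a choice is always possible.
\end{proof}

\subsection{Gadgets and NP-hardness}

We need two reductions. The first is useful when $\mc C$ accepts the blow-ups of one odd cycle but not those of the previous one.

\begin{lemma}\label{lem:odd}
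Fix an odd integer $g\ge3$. Given a tournament $T$, one can construct in polynomial time a semicomplete digraph $S$ such that:
\begin{itemize}
\item if $T$ is $2$-dicolourable, then some backedge graph of $S$ has a homomorphism to $C_{g+2}$;
\item otherwise, every backedge graph of $S$ contains an odd cycle of length at most $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Add to $T$ two vertices $u$ and $v$ with $u\Ra T\Ra v$, and the single arc $vu$. Then add vertices $w_1,\dots,w_{g-2}$ such that $u,w_1,\dots,w_{g-2},v$ is a path of digons. All remaining pairs are joined by single arcs, which go from $w_i$ to $w_j$ when $i<j$, and from $w_i$ to $V(T)\cup\{u,v\}$.

Suppose that $V(T)$ is partitioned into acyclic sets $P$ and $Q$. Consider the ordering $w_1,\dots,w_{g-2},P,v,u,Q$, with $P$ and $Q$ in their transitive orders. Apart from the path of digons, the only edges are between $u$ and $P$, between $P$ and $Q$, and between $Q$ and $v$. Identifying each of $P$ and $Q$ to a vertex gives a homomorphism to $C_{g+2}$.

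Suppose that $T$ is not $2$-dicolourable, and let $\prec$ be any ordering of $S$. If $u\prec v$, then $uv$ is an edge, and it closes a cycle of length $g$. If $v\prec u$, then the vertices of $T$ before $u$ are adjacent to $u$, and those after $u$ are adjacent to $v$. One of these two sets is not acyclic, so it spans an edge, and we get a triangle.
\end{proof}

The second reduction is useful when $\mc C$ rejects a blow-up of $C_{11}$.

\begin{lemma}\label{lem:bip}
Given a tournament $T$, one can construct in polynomial time a semicomplete digraph $S$ such that:
\begin{itemize}
\item if $T$ is $2$-dicolourable, then some backedge graph of $S$ is bipartite;
\item otherwise, every backedge graph of $S$ contains an odd cycle of length at most $11$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $x\in V(T)$, let $Q_x$ be the semicomplete digraph consisting of the directed cycle $x'\to u_x\to x''\to v_x\to x'$ and the digons $x'x''$ and $u_xv_x$. Let $x_1,\dots,x_n$ be the vertices of $T$, and let $\rho$ be a new vertex. Start from $\rho\Ra Q_{x_1}\Ra\dots\Ra Q_{x_n}\Ra T$, and for every $x\in V(T)$, turn the pairs $\rho u_x$ and $x''x$ into digons. This defines $S$.

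Suppose that $T$ has a partition into two acyclic sets, coloured $0$ and $1$. Give colour $0$ to each $u_x$, and colour $1$ to $\rho$ and each $v_x$. Give $x'$ the colour of $x$, and $x''$ the other colour. No digon is monochromatic, and each colour class meets each $Q_x$ in two vertices joined by a single arc. So both colour classes are acyclic in $S$. Listing one after the other, each in its transitive order, gives a bipartite backedge graph.

Conversely, let $G$ be a backedge graph of $S$ with no odd cycle of length at most $11$. For each $x$, some arc of the directed cycle in $Q_x$ is backward, so $G$ has an edge between $\{u_x,v_x\}$ and $\{x',x''\}$. Hence the distances in $G$ from $\rho$ to $u_x$, $v_x$, $x''$ and $x$ are at most $1$, $2$, $4$ and $5$ respectively. Colour each $x\in V(T)$ by the parity of its distance from $\rho$. A monochromatic edge of $G$ inside $V(T)$ would give an odd closed walk of length at most $11$. So both colour classes are stable in $G$, and therefore acyclic in $T$.
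\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\mc Y$ be the class of graphs all of whose blow-ups are in $\mc C$. If $G$ has a homomorphism to $G'$, then every blow-up of $G$ is a subgraph of a blow-up of $G'$. So every graph with a homomorphism to a member of $\mc Y$ is in $\mc Y$. We have $K_2\in\mc Y$, and $\mc C$ omits some complete graph, so there is a largest $r\ge2$ with $K_r\in\mc Y$. Let
\[
\mc Y'=\{G : G\vee K_{r-2}\in\mc Y\}.
\]
Again, every graph with a homomorphism to a member of $\mc Y'$ is in $\mc Y'$. Moreover $K_2\in\mc Y'$ and $C_3\notin\mc Y'$.

If $C_{11}\notin\mc Y'$, let $g=11$ and use Lemma~\ref{lem:bip}. Otherwise there is $g\in\{3,5,7,9\}$ with $C_g\notin\mc Y'$ and $C_{g+2}\in\mc Y'$, and we use Lemma~\ref{lem:odd}. In both cases, we map a tournament $T$ to a semicomplete digraph $S$. If $T$ is $2$-dicolourable, then $S$ has a backedge graph in $\mc Y'$. If not, every backedge graph of $S$ contains an odd cycle of length at most $g$.

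Let $\ell\le g$ be odd with $\ell\geq 3$. Since $C_g$ has a homomorphism to $C_\ell$, we have $C_\ell\notin\mc Y'$. So there is a constant $b$ such that $(C_\ell\vee K_{r-2})(b)\notin\mc C$ for all these $\ell$.

Add $r-2$ vertices to $S$, each joined by digons to all other vertices. This replaces every backedge graph $G$ of $S$ by $G\vee K_{r-2}$. Apply Lemma~\ref{lem:digons} to the result, with $h=g+r-2$, and let $T^*$ be the tournament obtained. If $T$ is $2$-dicolourable, then $T^*$ has a backedge graph in $\mc C$ by (a). If not, then by (b) every backedge graph of $T^*$ contains some $(C_\ell\vee K_{r-2})(b)$, and so is not in $\mc C$. We conclude with Theorem~\ref{thm:2col}.
\end{proof}

\section{Classes that omit a bipartite graph}\label{sec:sparse}

Together with Theorem~\ref{thm:dense}, the following result proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sparse}
Let $\mc C$ be a monotone class that contains all shallow forests and omits some bipartite graph. Then \ORD{} is NP-hard.
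\end{theorem}

For the whole section, we fix such a class $\mc C$ and an integer $t$ with $K_{t,t}\notin\mc C$.

\subsection{Tools to force edges}

We begin by forcing a shallow forest.

\begin{lemma}\label{lem:forest}
For every shallow forest $F$, there is a tournament $Y_F$ such that some backedge graph of $Y_F$ is a shallow forest, and every backedge graph of $Y_F$ contains $F$ or $K_{t,t}$.
\end{lemma}

\begin{proof}
Let $f=|V(F)|$ and $M=f+t$. We define rooted tournaments $Y_d$. The tournament $Y_0$ is a single vertex. To obtain $Y_{d+1}$, take $Y_d^M\Ra\rho\Ra Y_d^M$, where the new vertex $\rho$ is the root, and reverse the $2M$ arcs between $\rho$ and the roots of the copies of $Y_d$. By induction, $Y_d$ has a backedge graph that is a tree of depth $d$.

Consider an ordering of $Y_{d+1}$ whose backedge graph does not contain $K_{t,t}$. Call the roots of the first $M$ copies \emph{left} and the other ones \emph{right}. The vertex $\rho$ is adjacent to each left root that precedes it and to each right root that follows it. Moreover, fewer than $t$ left roots follow $\rho$, or fewer than $t$ right roots precede it. So $\rho$ is adjacent to at least $f$ roots. By induction, the backedge graph contains a complete $f$-ary tree of depth $d+1$ rooted at $\rho$. Thus $Y_F=Y_3^f$ is as required.
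\end{proof}

Next we look for a tournament that no vertex can afford to cross. Call a graph $G$ \emph{tame} if $nG+F\in\mc C$ for every integer $n$ and every shallow forest $F$.

\begin{lemma}\label{lem:X}
There is a tournament $X$ that has a tame backedge graph $G_X$, and such that $K_1\vee G$ is not tame for any backedge graph $G$ of $X$.
\end{lemma}

\begin{proof}
Let $W_1$ be a single vertex, and let $W_{j+1}=\Delta(1,W_j^t,W_j^t)$. We claim that every backedge graph of $W_j$ contains $K_j$ or $K_{t,t}$. This is clear for $j=1$. Write $W_{j+1}$ as $z\Ra A\Ra B\Ra z$, where $A$ and $B$ are copies of $W_j^t$, and fix an ordering. If some copy of $W_j$ in $A$ lies entirely before $z$, or some copy in $B$ lies entirely after $z$, then $z$ is adjacent to all of that copy and we use induction. Otherwise $t$ vertices of $A$ follow $z$ and $t$ vertices of $B$ precede it, which gives $K_{t,t}$. This proves the claim.

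Hence $W_{2t}$ has no tame backedge graph, whereas $W_1$ has one. Choose $j$ such that $W_j$ has a tame backedge graph and $W_{j+1}$ does not, and let $X=W_j^t$. Then $X$ has a tame backedge graph. Let $G$ be any backedge graph of $X$. Listing $A$, then $B$, then $z$ shows that $(K_1\vee G)+G$ is a backedge graph of $W_{j+1}$. It is a subgraph of $2(K_1\vee G)$, so $K_1\vee G$ is not tame.
\end{proof}

We fix $X$ and $G_X$. A \emph{cone} is a graph $K_1\vee G$, where $G$ is a backedge graph of $X$. Up to isomorphism there are finitely many cones, and none of them is tame.

\begin{definition}
Let $Q_1,\dots,Q_m$ be disjoint tournaments, called \emph{clusters}. Let $E$ be a set of \emph{forced edges}, each joining vertices of two different clusters. The corresponding \emph{frame} is obtained from
\[
Q_1\Ra X^{2t}\Ra Q_2\Ra X^{2t}\Ra\dots\Ra X^{2t}\Ra Q_m
\]
by reversing the arc between the ends of each forced edge.
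\end{definition}

\begin{lemma}\label{lem:frame}
A frame has the following properties.
\begin{enumerate}
\item[(a)] Let $G_i$ be a backedge graph of $Q_i$ for each $i$. Then the frame has a backedge graph that is the disjoint union of copies of $G_X$ and of the graph formed by $G_1,\dots,G_m$ and $E$.
\item[(b)] If a backedge graph of the frame contains neither $K_{t,t}$ nor a cone, then every forced edge is one of its edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), list the clusters and the copies of $X$ in the order in which they appear in the definition.

For (b), let $u\in Q_i$ and $v\in Q_j$ with $i<j$. It suffices to show that $u\prec v$, so suppose that $v\prec u$. There is a copy of $X^{2t}$ with $u\Ra X^{2t}\Ra v$. If one of its $2t$ copies of $X$ lies entirely before $u$, it forms a cone with $u$. If one lies entirely after $u$, it forms a cone with $v$. So each copy has a vertex on each side of $u$. Take a vertex after $u$ in each of the first $t$ copies, and a vertex before $u$ in each of the last $t$ copies. These vertices give $K_{t,t}$, a contradiction.
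\end{proof}

\subsection{Gadgets}

It is easier to work in a class closed under disjoint union. Consider the monotone subclasses of $\mc C$ that are closed under disjoint union and contain $G_X$ and all shallow forests. There is at least one, because $G_X$ is tame. By Zorn's lemma, there is a maximal one, which we call $\mc A$. Every member of $\mc A$ is tame, so $\mc A$ contains no cone, and $K_{t,t}\notin\mc A$. We will return to $\mc C$ in the last proof of the section.

To \emph{attach} $K_{q,n}$ at a vertex $v$ of a graph is to add a disjoint copy of $K_{q,n}$ and identify $v$ with a vertex of its side of size $q$. Let $G[q,n]$ be obtained from $G$ by attaching $n$ copies of $K_{q,n}$ at every vertex. We say that $G$ is \emph{$q$-safe} if $G[q,n]\in\mc A$ for all $n$.

If $R$ is a tree of radius at most $2$, then $R[1,n]$ is a shallow forest, so $R$ is $1$-safe. On the other hand, $K_1$ is not $q$-safe for any $q\ge t$. From now on,
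\begin{center}
$q$ is the largest integer such that every tree of radius at most $2$ is $q$-safe,
\end{center}
and \emph{safe} means $q$-safe. Subgraphs and disjoint unions of safe graphs are safe.

The first gadget has a vertex that can be joined to a large set of vertices, provided that it does not share this set with too many others.

\begin{lemma}\label{lem:guard}
There are a graph $\Gamma$, a vertex $v$ of $\Gamma$ and an integer $n_1$ such that:
\begin{enumerate}
\item[(a)] for every $N$, attaching $K_{q,N}$ at $v$ gives a graph in $\mc A$;
\item[(b)] attaching $K_{q+1,n_1}$ at $v$ gives a graph $\Gamma^+\notin\mc A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $q$, there are a tree $R$ of radius at most $2$ and an integer $n_1$ with $R[q+1,n_1]\notin\mc A$. Take graphs $R=R_0,R_1,\dots,R_L=R[q+1,n_1]$, each obtained from the previous one by attaching one copy of $K_{q+1,n_1}$ at a vertex of $R$. Let $R_{i,n}$ be obtained from $R_i$ by attaching $n$ copies of $K_{q,n}$ at every vertex of $R$.

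We have $R_{0,n}\in\mc A$ and $R_{L,n}\notin\mc A$ for all $n$. So there are $i$ and $n'$ such that $R_{i,n}\in\mc A$ for all $n$, and $R_{i+1,n'}\notin\mc A$. Let $\Gamma=R_{i,n'}$, and let $v$ be the vertex at which $K_{q+1,n_1}$ is attached to form $R_{i+1}$. Then $\Gamma^+=R_{i+1,n'}$, and the graph in (a) is a subgraph of $R_{i,n}$ for large $n$.
\end{proof}

The second gadget encodes a clause. It has three optional edges, of which any two may be present, but not all three.

\begin{lemma}\label{lem:clause}
There are a graph $H$, three disjoint non-edges $e_1,e_2,e_3$ of $H$, and a possibly empty tournament $Q$, whose vertex set is a stable set of $H$ disjoint from $e_1,e_2,e_3$, such that:
\begin{enumerate}
\item[(a)] for each $i\in\{1,2,3\}$, there is a backedge graph $G$ of $Q$ such that $H\cup G\cup\{e_j:j\ne i\}$ is safe;
\item[(b)] for every backedge graph $G$ of $Q$, the graph $H\cup G\cup\{e_1,e_2,e_3\}$ is not safe.
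\end{enumerate}
\end{lemma}

\begin{proof}
Call a graph \emph{critical} if it contains neither $C_3$ nor $C_5$, it is not safe, and all its proper subgraphs are safe. Critical graphs exist because $K_{t,t}$ is not safe, and they are connected. If some critical graph $\Phi$ has three disjoint edges $e_1,e_2,e_3$, we take $H=\Phi-\{e_1,e_2,e_3\}$ and $Q$ empty. So suppose that no critical graph has three disjoint edges.

\medskip\noindent\textbf{Claim.} \emph{Every critical graph consists of a copy of $K_{2,c}$, for some $c\ge2$, and possibly some leaves adjacent to the vertices of its side of size $2$.}

\smallskip
A tree without three disjoint edges has radius at most $2$, and is thus safe. So a critical graph $\Phi$ has a cycle. Cycles of length at least $6$ have three disjoint edges, so all cycles of $\Phi$ have length $4$, and $\Phi$ is bipartite. By K\H{o}nig's theorem, two vertices cover all its edges. They must be opposite vertices of a $4$-cycle, so they are non-adjacent. Every other vertex is adjacent to one or both of them and to nothing else. This proves the claim.

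\medskip
Choose a critical graph $\Phi$ for which $c$ is minimum. Then every graph that contains none of $C_3$, $C_5$ and $K_{2,c}$ is safe, since it contains no critical graph.

Indices are now taken modulo $3$. Let $Q$ be the directed triangle $p_1\to p_2\to p_3\to p_1$. For each $i$, take two vertices $x_i$, $a_i$ and a set $M_i$ of $c-2$ vertices. The graph $H$ has the edges $p_ix_i$ and $p_{i+1}a_i$, and all edges between $\{p_i,a_i\}$ and $M_i$. We also add $|V(\Phi)|$ leaves at each $p_i$ and at each $a_i$. Let $e_i=x_ia_i$.

Every backedge graph of $Q$ has an edge $p_ip_{i+1}$. If $e_i$ is also present, then $p_i$ and $a_i$ have the $c$ common neighbours $M_i\cup\{x_i,p_{i+1}\}$, so the graph contains $\Phi$. This proves (b).

For (a), order $Q$ so that $p_ip_{i+1}$ is its only edge, and add the edges $e_j$ for $j\neq i$. Ignoring the added leaves, the resulting graph is a ring of three edge-disjoint parts, where part $j$ has vertex set $\{p_j,p_{j+1},x_j,a_j\}\cup M_j$. Each part is a copy of $K_{2,c-1}$ with one pendant edge. For $j\neq i$, the vertices $p_j$ and $p_{j+1}$ are at distance $3$ in part $j$. So a cycle that is not inside one part has length at least $1+3+3=7$. Hence there is no $C_3$ and no $C_5$, and every $4$-cycle lies in one of the three copies of $K_{2,c-1}$. Any two edges of $K_{2,c}$ lie on a common $4$-cycle, so there is no $K_{2,c}$ either. The graph is therefore safe.
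\end{proof}

The third gadget encodes a variable. Let $N=2(n_1+t)$.

\begin{definition}\label{def:var}
Consider a variable with $m$ occurrences, listed with the positive ones first and indexed by $2,4,\dots,2m$. Its \emph{variable tournament} is constructed as follows.

Take disjoint sets $B_0,\dots,B_{2m+1}$ of size $N$, called \emph{buffers}, and a vertex $a_i$ for each occurrence $i$, called a \emph{port}. They form a transitive tournament in which the buffers appear in order, and $a_i$ lies between $B_{i-1}$ and $B_i$.

Add vertices $y_1,\dots,y_{2m+1}$, called \emph{movers}, with $y_i\to y_k$ for $i<k$, and with
\[
y_i\Ra B_{i-1}\qquad\text{and}\qquad B_i\Ra y_i.
\]
Every vertex of the transitive tournament that precedes $B_{i-1}$ sends an arc to $y_i$, and every vertex that follows $B_i$ receives an arc from $y_i$. Finally, put $y_i\to a_i$ if the occurrence $i$ is positive, and $a_i\to y_i$ if it is negative.

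The movers with odd index are called \emph{guards}. The pair $y_ia_i$ is the \emph{switch} of the occurrence $i$.
\end{definition}

\begin{lemma}\label{lem:var}
A variable tournament has the following properties.
\begin{enumerate}
\item[(a)] For each truth value of the variable, it has a backedge graph with exactly the following edges: the switches of the false occurrences, and the edges from each mover to all of one buffer, where different movers use different buffers.
\item[(b)] Let $G$ be a backedge graph that does not contain $K_{t,t}$. Suppose that no guard has $n_1$ common neighbours in a single buffer with another mover or with a port. Then the switches of all positive occurrences are edges of $G$, or the switches of all negative occurrences are.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), list the buffers and ports in their transitive order. If the variable is true, insert each $y_i$ immediately before $B_{i-1}$. Then $y_i$ is adjacent to all of $B_i$, and its only other possible neighbour is $a_i$, which occurs exactly when $a_i\to y_i$. If the variable is false, insert each $y_i$ immediately after $B_i$. Then $y_i$ is adjacent to all of $B_{i-1}$, and its only other possible neighbour is $a_i$, which occurs exactly when $y_i\to a_i$.

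For (b), let $\prec$ be the ordering. Say that a mover \emph{covers} a buffer if it has more than $N-t$ neighbours in it. Since $N/2=n_1+t$, the hypothesis gives:
\begin{quote}
$(*)$ If a guard covers a buffer, then no other mover and no port has $N/2$ neighbours in this buffer.
\end{quote}

The mover $y_i$ is adjacent to the vertices of $B_{i-1}$ that precede it, and to the vertices of $B_i$ that follow it. As $B_{i-1}\Ra B_i$, fewer than $t$ vertices of $B_{i-1}$ follow $y_i$, or fewer than $t$ vertices of $B_i$ precede it. So $y_i$ covers $B_{i-1}$ or $B_i$. One of any two consecutive movers is a guard, so by $(*)$ they do not cover the same buffer. Consequently, if $y_i$ covers $B_i$, then $y_j$ covers $B_j$ for all $j\ge i$.

Suppose that $i$ is a positive occurrence, $k$ is a negative one, and neither switch is an edge. Then $i<k$, $y_i\prec a_i$ and $a_k\prec y_k$.

Since $a_i\Ra B_i\Ra y_i$, the vertices of $B_i$ before $a_i$ are adjacent to $a_i$, and the others are adjacent to $y_i$. So $a_i$ or $y_i$ has at least $N/2$ neighbours in $B_i$. By $(*)$, the guard $y_{i+1}$ does not cover $B_i$, so it covers $B_{i+1}$. It follows that the guard $y_{k-1}$ covers $B_{k-1}$.

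But $y_k\Ra B_{k-1}\Ra a_k$, so the vertices of $B_{k-1}$ before $y_k$ are adjacent to $y_k$, and the others are adjacent to $a_k$. One of $y_k$ and $a_k$ thus has at least $N/2$ neighbours in $B_{k-1}$, contradicting $(*)$.
\end{proof}

\subsection{NP-hardness}

We first assemble the gadgets into a reduction for $\mc A$.

\begin{lemma}\label{lem:reduction}
There are a finite set $\mc F$ of graphs outside $\mc A$, and a polynomial-time algorithm that maps each $3$-SAT formula $\varphi$ to a tournament $T_\varphi$, such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then $T_\varphi$ has a backedge graph in $\mc A$;
\item otherwise, every backedge graph of $T_\varphi$ contains a member of $\mc F$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $H,e_1,e_2,e_3,Q$ from Lemma~\ref{lem:clause}. By part (b) of that lemma, there is an integer $n_0$ such that
\begin{equation}\label{eq:bad}
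(H\cup G\cup\{e_1,e_2,e_3\})[q,n_0]\notin\mc A
\end{equation}
for every backedge graph $G$ of $Q$. Let $\mc F$ consist of these graphs, the cones, $K_{t,t}$ and $\Gamma^+$.

The tournament $T_\varphi$ is a frame. Each variable of $\varphi$ gives a cluster, namely its variable tournament. We add the following vertices and forced edges.
\begin{itemize}
\item For each buffer, add $q-1$ new vertices, called its \emph{hubs}, each joined to the whole buffer by forced edges.
\item For each guard, add a copy of $\Gamma$ made of forced edges. The guard plays the role of $v$, and all other vertices of the copy are new.
\item For each clause, add a copy of $H[q,n_0]$ made of forced edges. The pairs $e_1,e_2,e_3$ are identified with the switches of the three occurrences in the clause, and all other vertices of the copy are new. The copy of $V(Q)$, if non-empty, is a cluster that induces $Q$.
\end{itemize}
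Every other new vertex is a cluster by itself, and the clusters are listed in any order. Each forced edge joins two different clusters, because $V(Q)$ is stable in $H$, the pairs $e_i$ are non-edges of $H$, and each clause has three distinct variables. The construction takes polynomial time.

Suppose that $\varphi$ has a satisfying assignment. Order each variable tournament as in Lemma~\ref{lem:var}(a). In each clause, choose a true occurrence, with switch $e_i$ say, and order the copy of $Q$ as in Lemma~\ref{lem:clause}(a). By Lemma~\ref{lem:frame}(a), $T_\varphi$ has a backedge graph that is a disjoint union of graphs of four kinds:
\begin{itemize}
\item copies of $G_X$;
\item for each buffer used by no mover, the graph $K_{q-1,N}$ formed with its hubs, which is a subgraph of $K_1[q,N]$;
\item for each guard, the graph $\Gamma$ with $K_{q,N}$ attached at $v$, where the copy of $K_{q,N}$ is formed by the guard, the buffer it uses and the hubs of this buffer;
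\item for each clause, a graph $H'[q,n_0]$ with $H'$ safe, with one more copy of $K_{q,N}$ attached at each of its three movers. This is a subgraph of $H'[q,n]$ for large $n$.
\end{itemize}
All of these graphs are in $\mc A$, and so is their disjoint union.

Conversely, suppose that $T_\varphi$ has a backedge graph containing no member of $\mc F$. By Lemma~\ref{lem:frame}(b), all forced edges are present. Suppose that a guard has $n_1$ common neighbours in one buffer with another mover or with a port. These two vertices and the $q-1$ hubs of the buffer then give a copy of $K_{q+1,n_1}$ attached to the guard's copy of $\Gamma$. This is a copy of $\Gamma^+$, which is impossible. So Lemma~\ref{lem:var}(b) applies to every variable.

Set a variable to false if the switches of all its positive occurrences are edges, and to true otherwise. By Lemma~\ref{lem:var}(b), every occurrence whose switch is not an edge is true. If the three switches of a clause were all edges, the backedge graph would contain one of the graphs in \eqref{eq:bad}. So every clause has a true occurrence, and $\varphi$ is satisfiable.
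\end{proof}

It remains to pass from $\mc A$ to $\mc C$. We do so by adding fixed tournaments that use up the extra room offered by $\mc C$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $J\notin\mc A$. Then $D+nJ\notin\mc C$ for some $D\in\mc A$ and some $n$. Indeed, otherwise the subgraphs of all the graphs $D+nJ$ would form a class contradicting the maximality of $\mc A$. The set $\mc F$ is finite, there are finitely many cones, and no cone is tame. Taking disjoint unions, we thus find a graph $D\in\mc A$, a shallow forest $F$ and an integer $n$ such that
\[
D+nJ\notin\mc C\ \text{ for every } J\in\mc F,\qquad\text{and}\qquad F+nK\notin\mc C\ \text{ for every cone } K.
\]
Let $p$ be the number of cones up to isomorphism. Let $Y_F$ be given by Lemma~\ref{lem:forest}. Let $Z$ be a frame whose clusters are the single vertices of $D$ and whose forced edges are the edges of $D$. To a formula $\varphi$, we associate the tournament
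\[
T^*=Y_F\Ra Z^{np}\Ra T_\varphi^{\,n|\mc F|}.
\]

If $\varphi$ is satisfiable, then each of $Y_F$, $Z$ and $T_\varphi$ has a backedge graph in $\mc A$. Hence $T^*$ has a backedge graph in $\mc A\subseteq\mc C$.

Now suppose that $\varphi$ is not satisfiable, and that $T^*$ has a backedge graph $G\in\mc C$. Then $G$ does not contain $K_{t,t}$, so its restriction to $Y_F$ contains $F$. If its restriction to every copy of $Z$ contained a cone, then $n$ of these cones would be isomorphic, and $G$ would contain some $F+nK$. So there is a copy of $Z$ on which $G$ contains no cone. By Lemma~\ref{lem:frame}(b), $G$ contains $D$ on this copy. Finally, by Lemma~\ref{lem:reduction}, $G$ contains a member of $\mc F$ on each copy of $T_\varphi$, and some $J\in\mc F$ occurs on $n$ of these copies. Thus $G$ contains $D+nJ$, a contradiction.
\end{proof}

\section{Conclusion and future works}

Theorem~\ref{thm:main} settles the complexity of \ORD{} for every monotone class that contains the shallow forests. It is not a classification of all monotone classes, and the remaining ones include both the tractable classes of bounded degree and natural classes on which it is silent, such as forests of stars and forests of paths.

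\begin{problem}
Which monotone classes $\mc C$ that omit a shallow forest make \ORD{} polynomial? In particular, for which shallow forests $H$ can one decide in polynomial time whether a tournament has a backedge graph that does not contain $H$?
\end{problem}

Our arguments use monotonicity in an essential way: they find forbidden graphs as subgraphs, with no control on additional edges. Classes that are only closed under induced subgraphs, such as chordal graphs or perfect graphs, call for other methods.

\begin{problem}
Let $\mc C$ be a proper class that is closed under induced subgraphs and contains all forests. Is \ORD{} always NP-hard?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AACL} P. Aboulker, G. Aubian, P. Charbit and R. Lopes. Clique number of tournaments. arXiv:2310.04265, 2023.

\bibitem{AAL} P. Aboulker, G. Aubian and R. Lopes. Finding forest-orderings of tournaments is NP-complete. arXiv preprint, 2024.

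\bibitem{Alon} N. Alon. Ranking tournaments. \emph{SIAM Journal on Discrete Mathematics}, 20:137--142, 2006.

\bibitem{A} G. Aubian. Computing the clique number of tournaments. arXiv:2401.07776, 2024.

\bibitem{AC} G. Aubian and S. Coulomb. Clique number of tournaments II. arXiv:2609.07481, 2026.

\bibitem{heroes} E. Berger, K. Choromanski, M. Chudnovsky, J. Fox, M. Loebl, A. Scott, P. Seymour and S. Thomass\'e. Tournaments and colouring. \emph{Journal of Combinatorial Theory, Series B}, 103:1--20, 2013.

\bibitem{CTY} P. Charbit, S. Thomass\'e and A. Yeo. The minimum feedback arc set problem is NP-hard for tournaments. \emph{Combinatorics, Probability and Computing}, 16:1--4, 2007.

\bibitem{CW} G. Chen and S. Wang. Clique number, colorings, and substitution in tournaments. arXiv:2609.08658, 2026.

\bibitem{CHZ} X. Chen, X. Hu and W. Zang. A min-max theorem on tournaments. \emph{SIAM Journal on Computing}, 37:923--937, 2007.

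\bibitem{DIRT} T. Davot, L. Isenmann, S. Roy and J. Thiebaut. Degreewidth: a new parameter for solving problems on tournaments. In \emph{Graph-Theoretic Concepts in Computer Science (WG)}, 2023.

\bibitem{FGSY} J. Fox, L. Gishboliner, A. Shapira and R. Yuster. The removal lemma for tournaments. \emph{Journal of Combinatorial Theory, Series B}, 136:110--134, 2019.

\bibitem{KL} R. Keeney and D. Lokshtanov. Degreewidth on semi-complete digraphs. In \emph{Graph-Theoretic Concepts in Computer Science (WG)}, 2024.

\bibitem{LY} J. M. Lewis and M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. \emph{Journal of Computer and System Sciences}, 20:219--230, 1980.

\bibitem{NSS} T. Nguyen, A. Scott and P. Seymour. Some results and problems on tournament structure. arXiv preprint, 2023.

\bibitem{RSVX} M. Rundstr\"om, S. Spirkl, D. Vitorino and Y. Xing. Excluded subtournaments for matching tournaments. arXiv:2611.36340, 2026.

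\end{thebibliography}
\end{document}
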